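\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathsf E}
\newcommand{\X}{\mathbb X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SDP}{\mathrm{SDP}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Krivine diffusions attain the integrality ratio of every Boolean constraint satisfaction problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eldan and Naor found a one-dimensional diffusion whose induced rounding attains the integrality ratio of the semidefinite relaxation of MAXCUT. We prove that four-dimensional Krivine diffusions attain exactly the integrality ratio of every Boolean constraint satisfaction problem. Planar diffusions come within any $\eps>0$ of it for every finite family of constraints, while one-dimensional diffusions can fall short by a constant. We also show that the speed of Eldan and Naor is, up to scaling, the only one that is optimal for MAXCUT.
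\end{abstract}

\maketitle

\subsubsection*{Bibliographical comment}
This article continues the note~\cite{EN}, which answered a question from~\cite{ABGNSS}. The work closest to Section~\ref{sec:exact} is that of Heilman, Jones and Malavolta~\cite[Section 3]{HJM}. They show that optimal roundings for the Grothendieck problem exist among functions of ``graded'' Gaussian variables, which are related to the limiting Krivine schemes of~\cite{Saha}. Our smoothing and measurable selection steps have counterparts there. Both arguments rest on the decomposition of Gaussian polynomials into nearly Gaussian pieces, due to De and Servedio~\cite{DS} and, in limiting form, to Herry, Malicet and Poly~\cite{HMP}. Here we have to control the joint law of arbitrarily many outputs and a continuum of marginals, and then to realize the result by a finite-dimensional diffusion.

\section{Introduction}

A \emph{payoff} is a function $P:\{-1,1\}^k\to[0,\infty)$. Let $\Lambda$ be a family of payoffs, possibly infinite and of unbounded arity. An \emph{instance} is a finitely supported probability distribution on constraints $P(x_{i_1},\ldots,x_{i_k})$ with $P\in\Lambda$ and $i_1,\ldots,i_k$ distinct. Negated or repeated variables are accommodated by enlarging $\Lambda$. The largest expected payoff of an assignment is denoted by $\OPT$.

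A \emph{solution} of the basic semidefinite relaxation gives each variable a bias $b_i\in[-1,1]$ and a unit vector $u_i\in\R^d$, where $d$ is arbitrary. It gives each constraint a distribution $\mu$ on assignments to its variables, such that
\[
\E_\mu[x_i]=b_i\qquad\text{and}\qquad \E_\mu[x_ix_j]=b_ib_j+\sqrt{(1-b_i^2)(1-b_j^2)}\,\langle u_i,u_j\rangle .
\]
The customary vectors are $v_i=b_iv_0+(1-b_i^2)^{1/2}u_i$, where $v_0$ is a unit vector orthogonal to $\R^d$. The value of the solution is the average of $\E_\mu P$ over the constraints, and $\SDP$ is the largest such value. The \emph{integrality ratio} $\alpha(\Lambda)$ is the infimum of $\OPT/\SDP$ over all instances.

For finite $\Lambda$, Raghavendra~\cite{Rag} proved that $\alpha(\Lambda)$ is the threshold of efficient approximability under the Unique Games Conjecture. Raghavendra and Steurer~\cite{RS} gave a rounding that approaches it, with a number of Gaussian projections that grows as the error tends to zero. Naor and Regev~\cite{NR} proved a statement of the same kind for Krivine schemes and the Grothendieck constant.

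Abbasi-Zadeh, Bansal, Guruganesh, Nikolov, Schwartz and Singh~\cite{ABGNSS} proposed slowed-down sticky Brownian motion as a route to optimal roundings, for MAXCUT and for other constraint satisfaction problems. Here $B$ is a Brownian motion in $\R^d$, and $u$ is rounded to the limit $\sigma_u\in\{-1,1\}$ of the solution of
\begin{equation}\label{eq:sticky}
dW_u(t)=\varphi(W_u(t))\,\langle u,dB(t)\rangle,\qquad W_u(0)=0 .
\end{equation}
Let $\Phi$ be the Gaussian distribution function. Eldan and Naor~\cite{EN} proved that the speed
\[
\xi(s)=2\Phi'\big(\Phi^{-1}(\tfrac{1+s}2)\big)
\]
yields $\E[\sigma_u\sigma_v]=\frac2\pi\arcsin\langle u,v\rangle$, and hence exactly the ratio of Goemans and Williamson~\cite{GW}. We extend this conclusion from MAXCUT to every $\Lambda$, and we show that~\eqref{eq:sticky} has to be enlarged for this purpose.

\subsection{Krivine diffusions}
Fix positive integers $m_1,m_2,\ldots$ and independent standard Brownian motions $B_j$ in $(\R^d)^{\otimes m_j}$. The \emph{signal} of a unit vector $u$ is the real Brownian motion given by
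\[
Z_u(0)=0,\qquad dZ_u(t)=\langle u^{\otimes m_j},dB_j(t)\rangle\quad\text{for } t\in[j-1,j).
\]
It is \emph{linear} if all the degrees $m_j$ equal $1$. Tensor powers are Krivine's preprocessing~\cite{Kri}. They also arise as scaling limits of the increments $f(\langle\gamma_t,u\rangle)$ of the discrete diffusions in~\cite{EN}, when $f$ is a Hermite polynomial. Varying the degree thus corresponds to letting $f$ depend on time, a variant that is mentioned but not used in~\cite{EN}.

A \emph{$D$-dimensional Krivine diffusion} consists of a point $w\in\R^D$ and a Borel speed $V:[0,\infty)\times\R^D\to\R^D$. We require that the equation
\[
dW_u(t)=V(t,W_u(t))\,dZ_u(t),\qquad W_u(0)=w,
\]
has a strong, pathwise unique solution, whose first coordinate stays in $[-1,1]$ and converges almost surely to a sign. This sign is the output. The first coordinate is a bounded martingale, so it sticks to $\pm1$ if it gets there.

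A \emph{$D$-dimensional scheme} fixes the degrees, and selects a diffusion for the $i$th variable as a function of three things: the bias $b_i$, a random seed $\omega$ shared by all variables, and a private seed. The private seeds are i.i.d. The diffusion is driven by $Z_{u_i}$ and its output is $\sigma_i$. For each bias, the output must be jointly measurable in the seeds and the signal. A scheme depends neither on the instance nor on $d$. Its \emph{ratio} is the largest $a$ such that, for every solution of every instance, the expected payoff of $\sigma$ is at least $a$ times the value of the solution.

\subsection{The results}
\begin{theorem}\label{thm:main}
For every family $\Lambda$ there is a four-dimensional scheme whose ratio is exactly $\alpha(\Lambda)$. More generally, suppose that $a\ge0$ and $\beta\in\R$ satisfy $\OPT\ge a\cdot\SDP+\beta$ for all instances. Then there is a four-dimensional scheme such that, for every constraint of every solution,
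\[
\E\big[P(\sigma_{i_1},\ldots,\sigma_{i_k})\big]\ge a\,\E_\mu P+\beta .
\]
\end{theorem}

The gap curve $s\mapsto\inf\{\OPT:\SDP\ge s\}$ is nondecreasing, and it is convex because one can take weighted disjoint unions of instances. Applied to its supporting lines, Theorem~\ref{thm:main} shows that each interior point of this curve is attained exactly by a scheme. For MAXCUT this is the curve of O'Donnell and Wu~\cite{OW}. The existence of an exactly optimal rounding is proved below for every finite alphabet (Theorem~\ref{thm:functions}).

If a small loss is allowed, then one auxiliary coordinate suffices and tensor powers are not needed.

\begin{theorem}\label{thm:planar}
For every finite $\Lambda$ and $\eps>0$ there is a two-dimensional scheme with linear signal whose ratio is at least $\alpha(\Lambda)-\eps$. Each of its speeds is bounded, and is Lipschitz in the space variable on $(-1,1)\times\R$.
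\end{theorem}

Neither the second coordinate nor the loss can be removed from Theorem~\ref{thm:planar}.

\begin{theorem}\label{thm:lower}
\textup{(i)} There are a payoff $P$ and $\delta>0$ such that every one-dimensional scheme, with any degrees, has ratio at most $\alpha(\{P\})-\delta$.

\textup{(ii)} There is a family $\Lambda$ of two payoffs for which no scheme with linear signal, of any dimension, has ratio $\alpha(\Lambda)$.

In both cases the failure occurs on an optimal solution of the relaxation.
\end{theorem}

Finally, we prove the converse of the theorem of~\cite{EN}.

\begin{theorem}\label{thm:unique}
Let $\varphi$ be continuous and positive on $(-1,1)$ and zero elsewhere, and suppose that~\eqref{eq:sticky} has a pathwise unique strong solution. If $\varphi$ is not a constant multiple of $\xi$, then $\E[\sigma_u\sigma_v]>\frac2\pi\arcsin\langle u,v\rangle$ whenever $-1<\langle u,v\rangle<0$. In particular, $\varphi$ does not attain the Goemans--Williamson ratio.
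\end{theorem}

Since $\xi(s)\sim(1-s)\sqrt{2\log(1/(1-s))}$ as $s\to1$, this rules out all the powers of $1-s^2$ considered in~\cite{ABGNSS}. The best of those numerically matches the Goemans--Williamson ratio to three digits.

\begin{remark}
Theorem~\ref{thm:main} is an existence statement. Its speeds are merely Borel, they store information in the digits of the auxiliary coordinates, and we make no claim of efficiency. We do not know whether two or three dimensions suffice for exact attainment. The payoff in Theorem~\ref{thm:lower}(i) has large arity, so it does not bear on Austrin's conjecture~\cite{Aus} about threshold rounding in arity two.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:exact}

Until Section~\ref{sec:markov} we allow an alphabet of any size $q\ge2$, and we put $r=q-1$. Identify the letters with the vertices of the simplex $\Delta$ of probability vectors, and extend payoffs multilinearly to $\Delta^k$. For $p\in\Delta$ fix an orthonormal basis $(\chi_{p,l})_l$ of the mean-zero functions in $L_2(p)$, depending continuously on $p$ when the support of $p$ is fixed. A \emph{frame} is a linear isometry $U:\R^r\to\R^d$. A solution of the basic relaxation gives each variable a marginal $p_i$ and a frame $U_i$. It gives each constraint a distribution $\mu$ with these marginals such that
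\begin{equation}\label{eq:consistent}
\E_\mu\big[\chi_{p_i,l}(x_i)\chi_{p_j,l'}(x_j)\big]=\langle U_ie_l,U_je_{l'}\rangle
\end{equation}
whenever the left side is defined. For $q=2$ this is the earlier definition.

A \emph{configuration} is a triple $c=(P,\mu,\Sigma)$, where $P\in\Lambda$ and $\Sigma=(U_i^*U_j)_{i,j\le k}$ is the block Gram matrix of frames satisfying~\eqref{eq:consistent}. It is \emph{regular} if $\Sigma$ is positive definite and $\mu$ has the same support as $p_1\otimes\cdots\otimes p_k$. We use two facts.
\begin{itemize}
\item[(A)] Every configuration is a limit of regular ones with the same marginals. Indeed, mix $(\mu,\Sigma)$ with $(\bigotimes p_i,I)$.
\item[(B)] Given a regular configuration, any small change of $\Sigma$ and of the marginals that preserves their supports is matched by a small change of $\mu$. This holds uniformly on compact sets of regular configurations with given supports. Indeed, expand the density of $\mu$ with respect to $\bigotimes p_i$ in products of the $\chi_{p_i,l}$. The coefficients of order one vanish, those of order two are prescribed by~\eqref{eq:consistent}, and the others can be kept fixed. The density stays positive.
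\end{itemize}

Fix a sequence $(n_j)$ that takes every positive integer value infinitely often. Let $\zeta_j$ be independent standard Gaussian vectors in $(\R^d)^{\otimes n_j}$, and set
\[
\Gamma_U=\big((U^{\otimes n_j})^*\zeta_j\big)_{j\ge1}\in\X=\prod_{j\ge1}(\R^r)^{\otimes n_j}.
\]
For every frame $U$, the law of $\Gamma_U$ is the standard Gaussian measure on $\X$. For a family $f=(f_p)$ of measurable maps $\X\to\Delta$, write
\[
\val_f(c)=\E\,P\big(f_{p_1}(\Gamma_{U_1}),\ldots,f_{p_k}(\Gamma_{U_k})\big).
\]
This is Lipschitz in each $f_p\in L_2$, uniformly in $\Sigma$. Approximating $f_p$ by continuous functions of finitely many coordinates shows that it is continuous in $(P,\Sigma)$ when the marginals are fixed.

\begin{theorem}\label{thm:functions}
Suppose that $a\ge0$ and that $\OPT\ge a\cdot\SDP+\beta$ for all instances. There are a probability space $\Omega$ and measurable maps $f_p:\Omega\times\X\to\Delta$, one for each $p\in\Delta$, such that every configuration satisfies
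\begin{equation}\label{eq:goal}
\E_\omega\val_{f(\omega,\cdot)}(c)\ge a\,\E_\mu P+\beta.
\end{equation}
\end{theorem}

\subsection{Finitely many projections}
The first lemma is an instance-independent form of the dimension reduction in~\cite{RS}. Below, $G$ is an $N\times d$ standard Gaussian matrix.

\begin{lemma}\label{lem:finite}
Under the hypothesis of Theorem~\ref{thm:functions}, let $\mathcal C$ be a compact set of regular configurations involving finitely many payoffs and marginals, and let $\eps>0$. There are $N$ and a finitely supported random family of maps $f_p$ from $\R^{N\times r}$ to the alphabet, such that throughout $\mathcal C$,
\[
\E\,P\big(f_{p_1}(GU_1),\ldots,f_{p_k}(GU_k)\big)\ge a\,\E_\mu P+\beta-\eps .
\]
\end{lemma}

\begin{proof}
Introduce a variable $(p,\Theta)$ for each relevant marginal $p$ and each $\Theta$ in a finite $1/N$-net of the frames $\R^r\to\R^N$. Give this variable the marginal $p$ and the frame $\Theta$. Let $\mathcal T$ be the finite set of constraints on these variables, with the relevant payoffs, that admit a distribution $\mu$ with these marginals satisfying~\eqref{eq:consistent}. For $T\in\mathcal T$ let $s(T)$ be the largest corresponding $\E_\mu P$.

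Any distribution on $\mathcal T$ is an instance with $\SDP\ge\E s(T)$, so some assignment has payoff at least $a\E s(T)+\beta$. By the minimax theorem, there is a random assignment $x$ whose expected payoff on each $T\in\mathcal T$ is at least $as(T)+\beta$.

Put $f_p(y)=x_{(p,\Theta(y))}$, where $\Theta(y)$ is a point of the net nearest to $y/\sqrt N$. As $N\to\infty$, the Gram matrix of the frames $\Theta(GU_i)$ tends to $\Sigma$ in probability, uniformly on $\mathcal C$. By (B), with probability $1-o(1)$ these frames are distinct and define a constraint $T\in\mathcal T$ with $s(T)\ge\E_\mu P-o(1)$.
\end{proof}

\subsection{Passing to the limit}
Fix a free ultrafilter on $\mathbb N$. In the next lemma and its proof, limits in $n$ are taken along it.

\begin{lemma}\label{lem:limit}
Let $p$ range over a countable set of marginals, and let $f_p^n:\R^{N_n\times r}\to\Delta$ be measurable. There are $f_p:\X\to\Delta$ such that every regular configuration with marginals in this set satisfies
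\[
\lim_n\E\,P\big(f^n_{p_1}(GU_1),\ldots,f^n_{p_k}(GU_k)\big)=\val_f(c).
\]
\end{lemma}

Write $I_m(h)$ for the element of the $m$th Wiener chaos with symmetric kernel $h$, so that $\E I_m(h)^2=m!\|h\|^2$. We use the theorem of Nualart--Peccati and Peccati--Tudor~\cite{NP,PT}: finitely many sequences $I_{m}(h_n)$, each of a fixed order, converge jointly to a Gaussian vector provided that their covariances converge and all their contractions $h_n\otimes_lh_n$, $0<l<m$, tend to zero in norm. By hypercontractivity, all moments then converge as well.

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
Let $\cH$ be the Hilbert ultraproduct of the Gaussian spaces $L_2(\R^{N_n\times r})$. Its elements are bounded sequences $\psi=(\psi_n)$, with $\|\psi\|=\lim_n\|\psi_n\|_2$, modulo those of norm zero. Let $\cH_m$ be the closed subspace of sequences in the $m$th chaos, and let $\cH_{\le m}=\cH_0\oplus\cdots\oplus\cH_m$. By hypercontractivity, multiplication $\cH_{\le l}\times\cH_{\le l'}\to\cH_{\le l+l'}$ is continuous. For $m\ge1$, call $\psi\in\cH_m$ \emph{primitive} if it is orthogonal to every product $\phi\phi'$ with $\phi\in\cH_l$, $\phi'\in\cH_{m-l}$ and $0<l<m$.

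\emph{Step 1.} Let $\cA_m$ be the closed span of the products of primitives of total degree at most $m$, including the empty product. We claim that $\cA_m=\cH_{\le m}$. By induction and the continuity of multiplication, $\cA_m$ contains $\cH_{\le m-1}$ and all the products $\phi\phi'$ above. An element of $\cH_{\le m}$ orthogonal to $\cA_m$ is therefore primitive. So it belongs to $\cA_m$, and it vanishes.

Let $\phi^{p,m}$ be the sequence of projections of $f_p^n$ onto the $m$th chaos. By the claim, there is a countable set $\mathcal P$ of primitives such that the closure $\cA$ of the polynomials in $\mathcal P$ contains the coordinates of all the $\phi^{p,m}$.

\emph{Step 2.} Let $\psi=(I_m(h_n))$ be primitive and $0<l<m$. We have $\E[I_m(h)I_l(g)I_{m-l}(g')]=m!\langle h,g\otimes g'\rangle$. Hence the matrix $H_n$ obtained by splitting the indices of $h_n$ into groups of sizes $l$ and $m-l$ satisfies $\|H_n\|_{\rm op}\to0$. It follows that $\|h_n\otimes_lh_n\|\le\|H_n\|_{\rm op}\|h_n\|\to0$. The same holds for the kernel of $G\mapsto\psi_n(GU)$, because $U$ is an isometry.

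Write $h_n=\sum_{\iota\in[r]^m}h_{n,\iota}\otimes e_\iota$, with $h_{n,\iota}\in(\R^{N_n})^{\otimes m}$. As $\psi,\psi'$ range over $\mathcal P\cap\cH_m$, the numbers $\lim_n\langle h_{n,\iota},h'_{n,\iota'}\rangle$ form a positive semidefinite kernel on a countable set. They therefore equal $\langle h_\iota,h'_{\iota'}\rangle$ for suitable vectors in $\ell_2(\{j:n_j=m\})$. Define a Gaussian variable on $\X$ by
\[
\widehat\psi(x)=\sqrt{m!}\sum_{\iota}\sum_{j:\,n_j=m}h_\iota(j)\,x_{j,\iota}.
\]
For any frames $U,U'$,
\[
\lim_n\E[\psi_n(GU)\psi'_n(GU')]=m!\sum_{\iota,\iota'}\langle h_\iota,h'_{\iota'}\rangle\big\langle U^{\otimes m}e_\iota,(U')^{\otimes m}e_{\iota'}\big\rangle=\E[\widehat\psi(\Gamma_U)\widehat{\psi'}(\Gamma_{U'})].
\]
For different degrees both covariances vanish. The theorem quoted above now gives, for finitely many $\psi^i\in\mathcal P$ and any frames $U_i$,
\begin{equation}\label{eq:law}
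\big(\psi^i_n(GU_i)\big)_i\longrightarrow\big(\widehat{\psi^i}(\Gamma_{U_i})\big)_i\quad\text{in distribution.}
\end{equation}
Since moments converge too, $\psi\mapsto\widehat\psi$ extends multiplicatively to a linear isometry on polynomials in $\mathcal P$, and then to an isometry $\cA\to L_2(\X)$. By $L_2$ approximation, \eqref{eq:law} holds for all $\psi^i\in\cA$.

\emph{Step 3.} Let $T_\theta$, $0<\theta<1$, be the Ornstein--Uhlenbeck operator. The sequence $(T_\theta f^n_p)$ equals $\sum_m\theta^m\phi^{p,m}$, so its coordinates lie in $\cA$. Its image $f_p^\theta=\sum_m\theta^m\widehat{\phi^{p,m}}$ takes values in $\Delta$, by~\eqref{eq:law}. The functions $\widehat{\phi^{p,m}}$ are orthogonal and their squared norms sum to at most $1$. Hence, as $\theta\to1$, $f_p^\theta$ converges in $L_2$ to a map $f_p:\X\to\Delta$.

If $\Sigma$ is positive definite and $\theta$ is close to $1$, then $I+\theta^{-2}(\Sigma-I)$ is the Gram matrix of frames $U_i^\theta$. The tuple $(GU_i)_i$ has the law of $(\theta GU_i^\theta+\sqrt{1-\theta^2}\,G_i)_i$, with independent standard Gaussian $G_i$. By multilinearity and~\eqref{eq:law},
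\[
\lim_n\E P\big((f^n_{p_i}(GU_i))_i\big)=\lim_n\E P\big((T_\theta f^n_{p_i}(GU_i^\theta))_i\big)=\E P\big((f^\theta_{p_i}(\Gamma_{U_i^\theta}))_i\big).
\]
The right side tends to $\val_f(c)$ as $\theta\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:functions}]
First consider rational marginals. Choose regular configurations $c_1,c_2,\ldots$ with rational marginals that are dense among the regular configurations with any given tuple of rational marginals. Let $\mathcal K\subset\R^{\mathbb N}$ be the closure, in the product topology, of the vectors of expected payoffs on $c_1,c_2,\ldots$ of deterministic families $f_p:\R^{N\times r}\to\Delta$, with $N$ arbitrary. This set is compact and metrizable.

Apply Lemma~\ref{lem:finite} to $\{c_1,\ldots,c_n\}$ with $\eps=1/n$, and take a weak limit point of the resulting measures on $\mathcal K$. We get a probability measure whose barycenter satisfies the desired inequality at every $c_j$. By Lemma~\ref{lem:limit}, $\mathcal K$ is contained in the image of the continuous map $f\mapsto(\val_f(c_j))_j$. The domain of this map is a countable power of $L_2(\X;\Delta)$, which is Polish. The Jankov--von Neumann theorem~\cite[Theorem 18.1]{Kec} provides a universally measurable right inverse, so the measure lifts to a random family $f$. By continuity, \eqref{eq:goal} holds for all configurations with rational marginals.

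For any other $p$, choose rational $p^n\to p$ with the same support such that $f_{p^n}$ converges weakly in $L_2(\Omega\times\X;\R^q)$. Let $f_p$ be the limit, which again takes values in $\Delta$. For rational $p$ put $p^n=p$. Consider a regular configuration with marginals $p_1,\ldots,p_k$. By (B), the inequality~\eqref{eq:goal} holds with the same frames and with the functions $f_{p_1^{l_1}},\ldots,f_{p_k^{l_k}}$, up to an error that tends to zero as $\min_il_i\to\infty$. Its left side is bounded and linear, hence weakly continuous, in each of the $k$ functions separately. Letting $l_1\to\infty$, then $l_2\to\infty$, and so on, proves~\eqref{eq:goal}. By (A) it extends to all configurations.
\end{proof}

\subsection{The diffusion}\label{sec:markov}
Return to $q=2$ and regard $f_b$ as $[-1,1]$-valued. Take $m_{2j-1}=1$ and $m_{2j}=n_j$. Then the increments $\gamma_j=Z_u(2j)-Z_u(2j-1)$ realize $\Gamma_u$, simultaneously for all $u$. If the private seed $\tau$ is uniform on $[-1,1]$, then $\sign(f_b(\omega,\Gamma_u)-\tau)$ has conditional mean $f_b(\omega,\Gamma_u)$. Theorem~\ref{thm:main} therefore follows from Theorem~\ref{thm:functions} and the next lemma. As in~\cite{EN}, the first coordinate will be the conditional expectation of the desired output.

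\begin{lemma}
For every Borel $g:\R^{\mathbb N}\to\{-1,1\}$ there is a four-dimensional Krivine diffusion whose output is almost surely $g(\gamma_1,\gamma_2,\ldots)$.
\end{lemma}

\begin{proof}
The state is $(X,Y,A_0,A_1)$ and it starts at $(\E g,0,0,0)$. Indices of $A$ are read modulo $2$. Put $y_j=\gamma_1+\cdots+\gamma_j$, with $y_0=0$. Fix a Borel injection $\kappa$ from finite real sequences into $[0,1)$; its image and its inverse are Borel. We arrange that at time $2j-1$,
\[
X=\E[g\mid\gamma_1,\ldots,\gamma_{j-1}],\qquad Y=y_{j-1},\qquad A_j\equiv\kappa(y_0,\ldots,y_{j-1})\pmod1 .
\]

During $[2j-2,2j-1)$ only $A_j$ moves. By induction, $\kappa_j=\kappa(y_0,\ldots,y_{j-1})$ is a Borel function of the frozen coordinates $(Y,A_{j-1})$. Let
\[
dA_j=\frac{\sin(\pi(A_j-\kappa_j))}{2j-1-t}\,dZ.
\]
The solution is confined between two consecutive points of $\kappa_j+\Z$. So it converges as $t\to2j-1$ and has finite quadratic variation. Because $\int^{2j-1}(2j-1-t)^{-2}dt=\infty$, the limit lies in $\kappa_j+\Z$.

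During $[2j-1,2j)$ the coordinates $A_0,A_1$ are frozen, and $A_j$ determines $y_0,\ldots,y_{j-1}$. For these values let $M(t,\cdot)$ be the convolution of the bounded function $y\mapsto\E[g\mid y_0,\ldots,y_{j-1},\,y_j=y]$ with the Gaussian density of variance $2j-t$. Let
\[
dY=dZ,\qquad dX=\partial_yM(t,Y)\,dZ.
\]
By It\^o's formula $X(t)=M(t,Y(t))$, and so $X(2j)=\E[g\mid\gamma_1,\ldots,\gamma_j]$.

Set the speed to zero at states that cannot be decoded. On each interval, once the frozen coordinates are given, the coefficients are locally Lipschitz before the right endpoint. Thus the solution is strong and pathwise unique. Finally, $X(t)\to g$ by martingale convergence.
\end{proof}

\section{Proof of Theorem~\ref{thm:planar}}

\begin{lemma}\label{lem:planar}
Let $g$ be a sign that is measurable with respect to $(Z(t))_{t\le T}$. Then $g$ is a limit in $L_1$ of outputs of two-dimensional Krivine diffusions with speeds as in Theorem~\ref{thm:planar}.
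\end{lemma}

\begin{proof}
Let $M(t)=\E[g\mid\mathcal F_t]$, where $(\mathcal F_t)$ is the filtration of $Z$. By It\^o's representation theorem and Doob's inequality, $M$ can be approximated uniformly, in probability, by
\[
M'(t)=\E g+\int_0^t\sum_{j=1}^nH_j(\delta_1,\ldots,\delta_{j-1})\mathbf 1_{[t_j,t_j')}\,dZ.
\]
Here $0\le t_1<t_1'<t_2<\cdots<t_n'<T$, $\delta_j=Z(t_j')-Z(t_j)$, and the $H_j$ are bounded and Lipschitz. To get this form, take such a simple integrand on a fine partition and shrink its intervals slightly. We shall record the $\delta_j$ in successive digits of the second coordinate.

For a large integer $J$ put $s_j=J^{-3j}$. Let $[y]_j$ be a point of $s_j\Z$ nearest to $y$, and let $D_j(y)=([y]_j-[y]_{j-1})/(Js_j)$. Define
\[
\widehat H_j(y)=H_j(D_1(z),\ldots,D_{j-1}(z))\qquad\text{if } z\in s_{j-1}\Z\text{ and }|y-z|\le s_{j-1}/4,
\]
and interpolate linearly elsewhere. Start $(X,Y)$ at $(\E g,0)$, with speed
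\[
V(t,x,y)=\begin{cases}(\widehat H_j(y),\,Js_j)&t\in[t_j,t_j'),\\ (0,\,L_j\sin(\pi y/s_j))&t\in[t_j',t_{j+1}),\ j<n,\\ (1,0)&t\ge T,\end{cases}
\]
and $V=0$ at all other times.

During $[t_j',t_{j+1})$ the coordinate $Y$ stays between consecutive points of $s_j\Z$. It would converge to one of them if run forever, and increasing $L_j$ amounts to running it longer. We can therefore choose $L_1,L_2,\ldots$ successively so that the following holds with probability tending to $1$ as $J\to\infty$. The oscillation of $Z$ on $[0,T]$ is at most $J$, and there are $z_j\in s_j\Z$, with $z_0=0$, such that
\[
|Y(t_{j+1})-z_j|\le s_{j+1},\qquad|z_j-z_{j-1}-Js_j\delta_j|\le2s_j\qquad(1\le j<n).
\]
On this event $|z_j-z_{j-1}|\le2s_{j-1}/J$. Hence $[z_l]_j=z_j$ and $|D_j(z_l)-\delta_j|\le2/J$ for $l\ge j$. Moreover, $|Y-z_{j-1}|\le s_{j-1}/4$ throughout $[t_j,t_j')$. So on this interval $\widehat H_j(Y)$ is constant, and is within $O(1/J)$ of $H_j(\delta_1,\ldots,\delta_{j-1})$. It follows that $\sup_{t\le T}|X(t)-M'(t)|\to0$ in probability.

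Now set $V=0$ for $|x|\ge1$, and let $\sigma$ be the output. Let $\tau$ be the minimum of $T$ and the time at which $|X|$ reaches $1$. At time $\tau$ at least one of $\sigma$ and $g$ is determined, and their conditional means are $X(\tau)$ and $M(\tau)$. Thus $\E|\sigma-g|=\E|X(\tau)-M(\tau)|$, which can be made arbitrarily small.
\end{proof}

To prove Theorem~\ref{thm:planar}, normalize the nonzero payoffs to have maximum $1$, let $k$ be the largest arity, and fix a small $\eta>0$. In every local distribution, replace each bit independently by a uniform one with probability $\eta$. This gives a solution with biases $(1-\eta)b_i$ and vectors
\[
u_i'=s(b_i)u_i+\sqrt{1-s(b_i)^2}\,e_i,\qquad s(b)=\frac{(1-\eta)\sqrt{1-b^2}}{\sqrt{1-(1-\eta)^2b^2}}\le1-\eta,
\]
where the $e_i$ are new orthonormal vectors. All local probabilities are now at least $(\eta/2)^k$, and all Gram matrices are at least $\eta I$. By (B), we can round the new biases to a fixed finite grid while keeping the $u_i'$. The resulting configurations lie in a fixed compact set of regular ones, and $\E_\mu P$ has changed by $O(k\eta)$ in total.

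Apply Lemma~\ref{lem:finite} to this set, with $a=\alpha(\Lambda)$, $\beta=0$ and error $\eta$. The vector $Gu_i'$ is the sum of $s(b_i)Gu_i$ and a private Gaussian vector, and $Gu_i$ consists of $N$ unit increments of the linear signal. So, given its bias and the seeds, each variable outputs a Boolean function of its signal. By Lemma~\ref{lem:planar} and separability, there is a countable list of planar diffusions whose outputs are dense among these functions. Use the first one within distance $\eta$. The expected payoff of every constraint is then at least $\alpha(\Lambda)\E_\mu P-O(k\eta)$.

Finally, with shared probability $\eps$, start instead from independent uniformly random points of $\{(\pm1,0)\}$. This contributes at least $\eps2^{-k}$ to each constraint, which absorbs the additive error when $\eta$ is small.\qed

\section{Proof of Theorem~\ref{thm:lower}}

We compare schemes with three rules in the style of~\cite{FL}, which act on the vectors $v_i$. Let $\zeta,\zeta'$ be shared standard Gaussian vectors and let $\epsilon$ be a shared uniform sign. Given these, the rules output independent signs with means
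\[
\mathsf H:\ \sin\langle\zeta,v_i\rangle,\qquad\mathsf R_1:\ \epsilon\,\psi(\langle\zeta,v_i\rangle),\qquad\mathsf R_2:\ \sin\langle\zeta',v_i\otimes v_i\rangle .
\]
Here $\psi:\R\to[-1,1]$ is even and smooth, with bounded derivatives. Let $\mathsf R$ be the equal mixture of $\mathsf H$ with one of $\mathsf R_1,\mathsf R_2$. On a constraint with local distribution $\mu$, the law of its output is invariant under $x\mapsto-x$ and depends only on the Gram matrix $\E_\mu[xx^*]$. By Gaussian interpolation, this dependence has bounded first and second derivatives. We write $Q(\mathsf R,\mu)$ for the expectation of a function $Q$ of the output. For a scheme $\mathsf S$ and an unbiased $\mu$, the notation $Q(\mathsf S,\mu)$ has the same meaning.

\subsection{Turning a test into a payoff}
A \emph{test} is a pair $(\nu,\ell)$, where $\nu$ is a distribution on a discrete cube with dyadic probabilities, $\ell$ is a real function on that cube, and both are invariant under $x\mapsto-x$. The next construction borrows from linearity testing~\cite{BLR} and from the use of pairwise independence in~\cite{AM}.

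\begin{lemma}\label{lem:test}
For every test there are a nonzero payoff $P$ and an unbiased distribution $\mu_0$ supported on its maximizers, with the following properties. For every $\mu$ we have $P(\mathsf R,\mu)\ge\frac23\E_\mu P$. For every scheme $\mathsf S$,
\[
P(\mathsf S,\mu_0)=\tfrac23\E_{\mu_0}P+\ell(\mathsf S,\nu)-\ell(\mathsf R,\nu).
\]
\end{lemma}

\begin{proof}
For some $n\ge3$, choose an odd map $t$ on $\{-1,1\}^n$ that carries the uniform measure to $\nu$. Write $y_S=\prod_{i\in S}y_i$. The first block $x$ of variables consists of the arguments of $\ell$, together with variables $x_S^+,x_S^-$ for each $S\subseteq[n]$ of odd size. Let $C$ be the set of words $(t(y),(y_S,-y_S)_S)$, so that $C=-C$. Put $z_S=(x_S^+-x_S^-)/2$.

Suppose that $\mu$ is supported on $C$. Its Gram matrix is an affine function of the vector $\widehat\mu=(\E_\mu y_A)_A$, where $A$ ranges over the nonempty sets of even size. The vectors of $x_S^+$ and $x_S^-$ are antipodal. So the conditional mean of $z_S$ is $0$ under $\mathsf R_1$ and $\mathsf R_2$, and is $\sin\langle\zeta,v_S^+\rangle$ under $\mathsf H$. For $S\ne T$ this gives
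\begin{equation}\label{eq:two}
(z_Sz_T)(\mathsf R,\mu)=\frac1{2e}\sinh\widehat\mu(S\triangle T).
\end{equation}
Next let $S_1,\ldots,S_4$ be distinct odd sets with empty symmetric difference, and put $\rho_j=\widehat\mu(S_j\triangle S_4)$. Expanding the sines into exponentials gives
\begin{equation}\label{eq:four}
(z_{S_1}z_{S_2}z_{S_3}z_{S_4})(\mathsf R,\mu)=\frac1{4e^2}\Big(\E\,e^{-2(\rho_1\epsilon_1+\rho_2\epsilon_2+\rho_3\epsilon_1\epsilon_2)}-1\Big)\ge c(\rho_1^2+\rho_2^2+\rho_3^2),
\end{equation}
where $\epsilon_1,\epsilon_2$ are independent uniform signs and $c>0$ is absolute. Every nonempty even set occurs as $S_1\triangle S_4$ in such a quadruple.

By~\eqref{eq:two}, some linear combination $Q_2$ of the products $z_Sz_T$ cancels the derivative of $\ell(\mathsf R,\mu)$ at $\widehat\mu=0$. By~\eqref{eq:four}, a large multiple $Q_4$ of the sum of all the quadruple products dominates the quadratic remainder. Thus the even function
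\[
Q=\ell-\ell(\mathsf R,\nu)+Q_2+Q_4
\]
satisfies $Q(\mathsf R,\mu)\ge0$ for all $\mu$ supported on $C$. By Lipschitz continuity there is $L_0>0$ such that $Q(\mathsf R,\mu)\ge-L_0\,\mu(x\notin C)$ for every $\mu$.

Add six variables $w_1^\pm,w_2^\pm,w_3^\pm$, and set $L=2\max|Q|+2L_0$. Define
\[
P(x,w)=2L+Q(x)+\mathbf 1_C(x)\,(L-Q(x))\prod_{i=1}^3\frac{w_i^+-w_i^-}2 .
\]
Then $0\le P\le3L-\frac32L_0\mathbf 1_{x\notin C}$. The last term of $P$ is odd, so it has mean zero under $\mathsf R$. Hence
\[
P(\mathsf R,\mu)\ge2L-L_0\,\mu(x\notin C)\ge\tfrac23\E_\mu P.
\]

Under $\mu_0$, let $x$ be uniform on $C$. Independently, let $(w_i^+)_i$ be uniform subject to having product $1$, and let $w_i^-=-w_i^+$. Then $P=3L$ on the support of $\mu_0$. The pairs $x_S^\pm$ receive mutually orthogonal lines. So do the pairs $w_i^\pm$, and their lines are orthogonal to the whole first block. Orthogonal subspaces have independent signals, and all biases are zero. So, given the shared seed of $\mathsf S$, the $z_S$ are independent and centered, and the three differences $w_i^+-w_i^-$ are centered and independent of each other and of $x$. Therefore $Q_2$, $Q_4$ and the last term of $P$ have mean zero, and $P(\mathsf S,\mu_0)=2L+\ell(\mathsf S,\nu)-\ell(\mathsf R,\nu)$.
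\end{proof}

Any family of payoffs obtained in this way from the same $\mathsf R$ has integrality ratio at least $2/3$, since $\mathsf R$ can be applied to any solution. It remains to find tests on which the schemes in question do worse than $\mathsf R$.

\subsection{The cycle test}
Let $k\ge4$ be even and let $0<\eta\le1/k$ be dyadic. For $s\in\{-1,1\}^k$, let $\nu_s$ have density $1+\frac\eta2\sum_js_jx_jx_{j+1}$ with respect to the uniform measure on $\{-1,1\}^k$, with indices modulo $k$. The \emph{cycle test} is
\[
\nu=\bigotimes_s\nu_s,\qquad\ell=(2\eta)^{-k}\sum_s\prod_{j=1}^ks_jx_{s,j}.
\]
Fix the shared seed of a scheme, and let $f(Z)\in[-1,1]$ be the conditional mean of its output at bias zero, given the signal. We compute the resulting value $\ell(f)$.

Let $T_\rho$ be the operator of conditional expectation between the signals of two unit vectors with inner product $\rho$. Assign grade $m_j$ to Gaussian increments within $[j-1,j)$, and let $\Pi_l$ project onto the Hermite products of total grade $l$. Then $T_\rho=\sum_l\rho^l\Pi_l$. For orthonormal $e,e'$, let $K$ be the operator with the symmetric kernel $\E[f(Z_{(e+e')/\sqrt2})\mid Z_e,Z_{e'}]$. Its Hilbert--Schmidt norm is at most $1$.

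Realize the vectors of $\nu_s$ as $u_j=(e_j+e_j')/\sqrt2$, where the unit vectors $e_j,e_j'$ are orthogonal except that $\langle e_j',e_{j+1}\rangle=s_j\eta$. In the expansion of $u_j^{\otimes m}$, a word containing both $e_j$ and $e_j'$ is orthogonal to all pure powers, and to all words arising from $u_i$ with $i\ne j$. Hence, given the signals of all the $e_j,e_j'$, the variables $f(Z_{u_j})$ are independent with means $K(Z_{e_j},Z_{e_j'})$. It follows that $\E\prod_jf(Z_{u_j})=\tr\prod_j(KT_{s_j\eta})$, and therefore
\begin{equation}\label{eq:trace}
\ell(f)=\tr\big((KO)^k\big)=\tr\big((O^{1/2}KO^{1/2})^k\big)\ge0,\qquad\text{where } O=\sum_{l\text{ odd}}\eta^{l-1}\Pi_l .
\end{equation}
Put $A=\Pi_1K\Pi_1$. Since $\|O\|\le1$ and $\|O-\Pi_1\|\le\eta^2$,
\begin{equation}\label{eq:A}
|\ell(f)-\tr A^k|\le k\eta^2 .
\end{equation}
The unit vectors in the range of $\Pi_1$ are the integrals $Z(h)=\int h\,dZ$, with $\|h\|_2=1$ and $h$ supported on intervals of degree one. For these, $2Z_e(h)Z_{e'}(h)=Z_{(e+e')/\sqrt2}(h)^2-Z_{(e-e')/\sqrt2}(h)^2$. Consequently
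\begin{equation}\label{eq:form}
\langle AZ(h),Z(h)\rangle=\tfrac12\E\big[f(Z)(Z(h)^2-1)\big].
\end{equation}

\subsection{Part (i)}
Let $\lambda=\frac12\E|\gamma^2-1|$ for a standard Gaussian $\gamma$. We claim that there is an absolute constant $0<\lambda_1<\lambda$ such that $\|A\|\le\lambda_1$ for every one-dimensional scheme. By convexity, it suffices to treat the output $f=\sigma$ of a single diffusion $X$.

Fix $h$ as in~\eqref{eq:form}, and choose $t$ with $\int_0^th^2=\frac12$. Let $p,p'$ be copies of the signal up to time $t$, and let $q,q'$ be copies of its later increments, all four independent. If the solutions $X(p,q)$ and $X(p',q)$ meet at or after time $t$, then they coincide from then on. Otherwise, switching from one to the other at their first such meeting would contradict pathwise uniqueness, in the filtration enlarged by $p'$. So the order of the solutions at time $t$ is never reversed. In particular, almost surely, $\sigma(p,q)-\sigma(p',q)$ and $\sigma(p,q')-\sigma(p',q')$ do not have strictly opposite signs.

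For $g=\pm\sign(Z(h)^2-1)$ these two differences do have strictly opposite signs with an absolute probability $c_0>0$. This happens when the contributions of $p,q$ to $Z(h)$ lie in $(0.6,0.8)$ and those of $p',q'$ lie in $(-0.8,-0.6)$. By a union bound, $\sigma\ne g$ with probability at least $c_0/4$, for either choice of sign. The integral of $|\gamma^2-1|$ over an event of this probability is bounded below by a positive absolute constant. The claim now follows from~\eqref{eq:form}.

By~\eqref{eq:A} and $\|A\|_{\rm HS}\le1$, every one-dimensional scheme satisfies $\ell(\mathsf S,\nu)\le\lambda_1^{k-2}+k\eta^2$. Choose $\psi$ close enough to $\sign(x^2-1)$ that $\lambda_2=\frac12\E[\psi(\gamma)(\gamma^2-1)]>\lambda_1$, and let $\mathsf R$ be the mixture of $\mathsf H$ and $\mathsf R_1$. For $\mathsf R_1$ the operator $A$ has rank one, with eigenvalue $\pm\lambda_2$. By~\eqref{eq:trace} and~\eqref{eq:A}, $\ell(\mathsf R,\nu)\ge\frac12\lambda_2^k-k\eta^2$. Take $k$ large and then $\eta$ small. Then $\ell(\mathsf R,\nu)-\ell(\mathsf S,\nu)$ is bounded below by a positive constant independent of $\mathsf S$, and Lemma~\ref{lem:test} completes the proof.

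\subsection{Part (ii)}
Let $\mathsf R$ be the mixture of $\mathsf H$ and $\mathsf R_2$. We apply Lemma~\ref{lem:test} to two tests.

The first is $(\nu,-\ell)$, with $k=4$ and $\eta=1/4$. Here $\ell(\mathsf R,\nu)=0$. Indeed, the law of the output of $\mathsf R_2$ on $\nu_s$ does not depend on $s$, while for $\mathsf H$ the function $f$ is odd and so $O^{1/2}KO^{1/2}=0$.

The second test $(\nu',\ell')$ has three independent unbiased pairs with correlations $\frac12,-\frac12,0$, and $\ell'=x_1x_2+x_3x_4-2x_5x_6$. Here $\ell'(\mathsf R,\nu')=e^{-1}\sinh\frac14>0$.

Suppose that a scheme $\mathsf S$ with linear signal has ratio at least $2/3$ for the first payoff. By Lemma~\ref{lem:test} and~\eqref{eq:trace}, $O^{1/2}KO^{1/2}=0$ for almost every seed. So $\Pi_1K\Pi_{l-1}=0$ for every even $l\ge2$. For a linear signal and $\|h\|_2=1$, the monic Hermite polynomials satisfy
\[
\big\langle KZ(h),\mathrm{He}_{l-1}(Z(h))\big\rangle=2^{-l/2}\,\E\big[f(Z)\,\mathrm{He}_l(Z(h))\big].
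\]
The functions $\mathrm{He}_l(Z(h))$ span the $l$th chaos, so $\Pi_lf=0$ for every even $l\ge2$. Since $\E[f(Z_u)f(Z_v)]=\sum_l\langle u,v\rangle^l\|\Pi_lf\|_2^2$, we get $\ell'(\mathsf S,\nu')=0$. By Lemma~\ref{lem:test}, the ratio of $\mathsf S$ for the second payoff is less than $2/3$.\qed

\section{Proof of Theorem~\ref{thm:unique}}

Borell's theorem~\cite{Bor} states that for $0<\rho<1$, half-spaces maximize $\langle f,T_\rho f\rangle$ among functions $f:\R^n\to\{-1,1\}$ with a given Gaussian mean. Mossel and Neeman~\cite{MN} proved that if the deficit in this inequality tends to zero, then the $L_1$ distance to the half-spaces tends to zero, uniformly in $n$.

Write $\sigma_u=f(Z_u)$, so that $\E f=0$, and let $\langle u,v\rangle=-\rho$ with $0<\rho<1$. Approximating $f$ by Boolean functions of finitely many Gaussians, we obtain
\[
\E[\sigma_u\sigma_v]=\sum_l(-\rho)^l\|\Pi_lf\|_2^2\ge-\langle f,T_\rho f\rangle\ge-\frac2\pi\arcsin\rho .
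\]
Suppose that equality holds. By~\cite{MN}, $f$ is an $L_1$ limit of functions $\sign(Z(h_n)-c_n)$ with $\|h_n\|_2=1$. As $\E f=0$, we have $c_n\to0$. The identity $\E[\sign Z(h)\sign Z(h')]=\frac2\pi\arcsin\langle h,h'\rangle$ then shows that $(h_n)$ is Cauchy. Thus $f=\sign Z(h)$ for some $h$ of norm one.

Put $s(t)^2=\int_t^\infty h^2$. As long as $s(t)>0$, the bounded martingale $W=W_u$ satisfies
\[
W(t)=\E[f\mid\mathcal F_t]=2\Phi\Big(\frac1{s(t)}\int_0^th\,dZ\Big)-1,\qquad\text{and so}\qquad dW(t)=\frac{h(t)}{s(t)}\,\xi(W(t))\,dZ(t).
\]
Compare this with~\eqref{eq:sticky}. For almost every $t$ with $0<s(t)<1$, we have $\varphi(W(t))=\frac{h(t)}{s(t)}\xi(W(t))$ almost surely. For such $t$ the law of $W(t)$ has full support in $(-1,1)$. By continuity, $\varphi$ is a constant multiple of $\xi$. The last assertion of the theorem follows because the worst inner product for hyperplane rounding lies in $(-1,0)$.\qed

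\end{document}
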